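\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\fk}{\mathfrak}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\begin{document}
\title{A computer-free enumeration of the low-degree characters of the unitriangular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg showed by a large computer calculation that, for $1\le e\le 8$ and $n>2e$, the number of irreducible characters of degree $q^e$ of the unitriangular group $\UT_n(q)$ is $q^{n-e-2}$ times a polynomial in $n-2e-1$ and $q-1$ with nonnegative coefficients and prescribed denominators. The same calculation showed that these characters are Kirillov functions. We prove both results by hand, for every prime power $q$, using no character theory beyond the little group method. We remove the rows of the group one at a time and show that, in degrees up to $q^8$, the resulting stabilizers obey a single rule on posets, with one exception. The form of the character count then follows from a few elementary inequalities.
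\end{abstract}

\section{Introduction}

For a prime power $q$, let $\UT_n(q)$ be the group of unipotent upper triangular $n\times n$ matrices over the finite field $\FF_q$. Isaacs \cite{I95} proved that each of its complex irreducible characters has degree a power of $q$. We study the numbers
\[ N_{n,e}(q)=\#\{\chi\in\Irr(\UT_n(q)) : \chi(1)=q^e\}. \]
Refining a conjecture of Higman \cite{Higman}, Lehrer \cite{Lehrer} conjectured that $N_{n,e}(q)$ is a polynomial in $q$. Isaacs \cite{I07} conjectured further that its coefficients in the variable $q-1$ are nonnegative integers.

Evseev \cite{Evseev} confirmed these conjectures for $n\le 13$ by computer. For arbitrary $n$, the cases $e\le 2$ are due to Marjoram \cite{Marjoram} and the cases $e\le 3$ to Loukaki \cite{Loukaki}. More recently, and in large characteristic, Ignatev and Petukhov \cite{IP} have treated $e\le 3$ in all classical types, and Lim \cite{Lim} has found the asymptotics in $q$ of $N_{n,e}(q)$ for $n\ge 2e+2$. The furthest-reaching exact result in low degree is the following theorem of Marberg \cite[Theorem 1.1]{Marberg}.

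\begin{theorem}\label{main}
Let $1\le e\le 8$ and put $c_{e,i}=\frac12+|\frac12+e-i|$. There are polynomials $f_{e,1}(x),\dots,f_{e,2e}(x)$ with nonnegative integer coefficients such that
\[ N_{n,e}(q)=q^{n-e-2}\sum_{i=1}^{2e}\frac{c_{e,i}!}{e!}\, f_{e,i}(n-2e-1)\,(q-1)^i \]
for every $n>2e$ and every prime power $q$. Moreover, $\frac{c_{e,i}!}{e!}f_{e,i}$ maps nonnegative integers to nonnegative integers.
\end{theorem}

A \emph{Kirillov function} is the normalized Fourier transform of a coadjoint orbit (see Section \ref{alg}). Not all irreducible characters of $\UT_n(q)$ have this form, but those of low degree do \cite[Theorem 1.2]{Marberg}.

\begin{theorem}\label{kirillov}
If $\chi\in\Irr(\UT_n(q))$ and $\chi(1)\le q^8$, then $\chi$ is a Kirillov function.
\end{theorem}

The only earlier proof of these theorems known to us is the original one. It sorts the characters by supercharacter, attaches an algebra to the crossings of a set partition, and runs Evseev's algorithm on the algebras coming from certain set partitions of up to $19$ points. The positivity, the power of $q$, and the denominators in Theorem \ref{main} are then read off from the output.

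The proof given here needs no supercharacters and no machine computation, and it accounts for each of these features. It has four steps.
\begin{enumerate}
\item[(a)] We apply the little group method to the first row of a pattern group. The orbits are sorted by certain antichains, which we call \emph{moves}. When a move is \emph{separated}, the stabilizer is again a pattern group.
\item[(b)] We show that, starting from $\UT_n(q)$, a move which is not separated forces the degree to be at least $q^8$, with equality in just one configuration. This gives Theorem \ref{kirillov}, as well as Isaacs's conjecture for $e\le 8$ and all $n$.
\item[(c)] We cut sequences of separated moves into \emph{blocks}, and bound the length of a block and the number of parameters it carries.
\item[(d)] We count the ways of arranging blocks, which gives Theorem \ref{main}.
\end{enumerate}

Step (a) is essentially known. Recursions of this kind underlie \cite{Evseev,I07}, and ours is a version, keeping track of degrees, of the one with which Pak and Soffer \cite[Section 4]{PS} computed the class number of $\UT_n(q)$ for $n\le 16$. In particular, the sum over antichains, the relation $\lhd$ below, and the deletion of relations all appear in their work. The way we cut sequences in (c) is adapted from the outlines of set partitions in \cite[Section 3.4]{Marberg}. The new ingredients are Lemmas \ref{exception} and \ref{bounds}, which take the place of the computer. We do not reproduce the full tables of the $f_{e,i}$ in \cite{Marberg}, since the proof does not need them, but an appendix works out the cases $e\le 3$.

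\section{Preliminaries}

Throughout, $v=q-1$ and $\NN=\{0,1,2,\dots\}$. We write $[m,n]=\{m,m+1,\dots,n\}$ and $[n]=[1,n]$, and denote matrix units by $E_{ij}$.

\subsection{Algebra groups and Kirillov functions}\label{alg}

Fix a nontrivial additive character $\theta$ of $\FF_q$. Let $\fk n$ be a finite-dimensional nilpotent associative $\FF_q$-algebra. The \emph{algebra group} $1+\fk n$ acts on $\fk n$ by conjugation, and its orbits on the dual space $\fk n^*$ are the \emph{coadjoint orbits}. For $\Sigma\subseteq\fk n^*$ put
\[ \theta_\Sigma(1+X)=\sum_{\lambda\in\Sigma}\theta(\lambda(X)),\qquad X\in\fk n. \]
The \emph{Kirillov functions} are the functions $|\Omega|^{-1/2}\theta_\Omega$, where $\Omega$ is a coadjoint orbit. They have norm one, so an irreducible character is a Kirillov function as soon as it is a positive multiple of some $\theta_\Omega$. This property is preserved by isomorphisms of algebras.

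\subsection{Pattern groups and little groups}\label{pattern}

By an \emph{order} on $[m,n]$ we mean a strict partial order $\prec$ contained in the usual order $<$. Write $\up i=\{j: i\prec j\}$ and $\dn i=\{j:j\prec i\}$. The \emph{pattern algebra} $\fk u_\prec$ is the span of the $E_{ij}$ with $i\prec j$, and $U_\prec=1+\fk u_\prec$ is the \emph{pattern group}. The usual order on $[n]$ gives $\UT_n(q)$.

Assume $m<n$ and put $R=\up m$. Write $\fk u_\prec=\fk a\oplus\fk k$, where $\fk a$ is spanned by the $E_{mj}$ with $j\in R$ and $\fk k$ by the remaining matrix units. Then $\fk a^2=\fk k\fk a=0$, so $U_\prec$ is the semidirect product of the abelian normal subgroup $1+\fk a$ with $1+\fk k$.

Regard $y\in\fk a$ as a row vector indexed by $R$. The characters of $1+\fk a$ are the maps $1+y\mapsto\theta(yu)$ for column vectors $u\in\FF_q^R$. If $\bar X$ denotes the $R\times R$ submatrix of $X\in \fk k$, then $1+X$ acts on these characters by $u\mapsto u+\bar Xu$. The stabilizer of $u$ is therefore $1+\fk k_u$, where
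\[ \fk k_u=\{X\in\fk k:\bar Xu=0\}. \]
For $\psi\in\Irr(1+\fk k_u)$, let $\chi_{u,\psi}$ be the character of $U_\prec$ induced from the character
\begin{equation}\label{little}
1+y+X\mapsto\theta(yu)\,\psi(1+X)\qquad(y\in\fk a,\ X\in\fk k_u)
\end{equation}
of $1+\fk a+\fk k_u$. Its degree is $\psi(1)$ times the size of the orbit of $u$. The \emph{little group method} \cite[Section 8.2, Proposition 25]{Serre} says that, as $u$ runs over orbit representatives and $\psi$ over $\Irr(1+\fk k_u)$, the $\chi_{u,\psi}$ list the irreducible characters of $U_\prec$ without repetition. This is the only outside result that we use.

\begin{lemma}\label{lift}
If $\psi$ is a Kirillov function, then so is $\chi_{u,\psi}$.
\end{lemma}

\begin{proof}
Let $\Omega_0\subseteq\fk k_u^*$ be the orbit giving $\psi$. Let $\Sigma$ be the set of $\lambda\in\fk u_\prec^*$ which restrict to $y\mapsto yu$ on $\fk a$ and to an element of $\Omega_0$ on $\fk k_u$. Then $\theta_\Sigma$ vanishes outside $1+\fk a+\fk k_u$, and on this subgroup it is a positive multiple of \eqref{little}. Hence $\chi_{u,\psi}$ is a positive multiple of the sum of the conjugates of $\theta_\Sigma$, and it suffices to show that $\Sigma$ lies in one coadjoint orbit.

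The group $1+\fk k_u$ preserves $\Sigma$ and is transitive on $\Omega_0$. For $y\in\fk a$, conjugation by $1+y$ fixes $\fk a$ pointwise and sends $X\in\fk k$ to $X+yX$. Composing $\lambda\in\Sigma$ with it thus adds to $\lambda|_{\fk k}$ the functional $X\mapsto y\bar Xu$. Every functional on $\fk k$ which vanishes on $\fk k_u$ has this form, so the claim follows.
\end{proof}

\subsection{Notations for posets}\label{posets}

Keep the notation above. For distinct $i,j\in[m,n]$, write $i\lhd j$ if
\[ \dn i\subseteq\dn j\qquad\text{and}\qquad\up i\supseteq\up j, \]
where we also require $i<j$ if both inclusions are equalities. This is a strict partial order containing $\prec$, though it need not be contained in $<$. Its purpose is that
\begin{equation}\label{normalize}
E_{ij}\fk k+\fk kE_{ij}\subseteq\fk k\qquad\text{whenever $i,j>m$ and $i\lhd j$.}
\end{equation}

Let $\min R$ be the set of $\prec$-minimal elements of $R$. A \emph{move} for $\prec$ is a $\lhd$-antichain $S\subseteq R\setminus\min R$, possibly empty. To a move we attach the sets
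\begin{align*}
I&=\{j\in R: j\prec s\text{ for some }s\in S\},\\
T&=\{j\in R: j\lhd s\text{ for some }s\in S\}\cup\min R,\\
F&=T\setminus I.
\end{align*}
Then $I\subseteq T$ and $S\cap T=\varnothing$, and $I$ is empty only when $S$ is. Any element of $R$ which is $\prec$-below an element of $S\cup T$ belongs to $I$. Consequently
\begin{equation}\label{antichain}
S\cup F\text{ is a $\prec$-antichain.}
\end{equation}

Call $S$ \emph{separated} if each $j\in I$ satisfies $j\prec s$ for only one $s\in S$. In this case let $\prec^S$ be the relation obtained by restricting $\prec$ to $[m+1,n]$ and \emph{deleting} all pairs $(j,s)$ with $m\prec j\prec s$ and $s\in S$. It is transitive, because if $j\prec k\prec s$ and $(j,s)$ is deleted, then so is $(k,s)$.

\section{Results}

The four subsections below carry out steps (a)--(d) in turn.

\subsection{Moves and character counts}

Define the \emph{type} of $u\in\FF_q^R$ to be the set of $\lhd$-maximal elements of $\{j\in R\setminus\min R:u_j\ne0\}$. This set is a move.

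\begin{proposition}\label{reduce}
The vectors of type $S$ form $v^{|S|}q^{|F|}$ orbits, each of size $q^{|I|}$. If $u$ has type $S$, then $\fk k_u\cong\fk k_{u'}$ for some $u'$ with support exactly $S$. If $S$ is separated, then $\fk k_{u'}=\fk u_{\prec^S}$.
\end{proposition}

\begin{proof}
The vectors of type $S$ are those with nonzero entries on $S$, arbitrary entries on $T$, and zeros elsewhere. For such a vector $u$ we have $\{\bar Xu:X\in\fk k\}=\FF_q^I$, so its orbit is $u+\FF_q^I$. This proves the first claim.

For each $j\in T\setminus\min R$ choose $s(j)\in S$ with $j\lhd s(j)$, and put $Z=\sum_j (u_j/u_{s(j)})E_{j,s(j)}$. Then $Z^2=0$. By \eqref{normalize}, conjugation by $1-Z$ is an automorphism of $\fk k$, and it carries $\fk k_u$ to $\fk k_{u-\bar Zu}$. The vector $u-\bar Zu$ agrees with $u$ on $S$ and vanishes outside $S\cup\min R$. Its entries on $\min R$ do not affect its stabilizer, because the corresponding columns of every $\bar X$ are zero. Replacing them by zeros gives $u'$.

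Finally, $\fk k_{u'}$ is defined in $\fk k$ by the equations $\sum_{s\in S}X_{js}u'_s=0$ for $j\in I$. If $S$ is separated, each of these says that a single entry $X_{js}$ vanishes.
\end{proof}

We now iterate. Let $\prec_1$ be the usual order on $[n]$. A \emph{partial history} is a sequence $(S_1,\dots,S_{m-1})$, with $m\le n$, in which $S_r$ is a separated move for $\prec_r$, and $\prec_{r+1}$ is defined as $\prec_r^{S_r}$. We write $R_r,I_r,F_r$ for the sets belonging to step $r$. When $m=n$ we speak of a \emph{history} on $[n]$, and define its
\[ \emph{cost}=\sum_r|I_r|\qquad\text{and}\qquad\emph{weight}=\prod_r v^{|S_r|}q^{|F_r|}. \]
Histories do not depend on $q$. Let $M_{n,e}(q)\in\NN[v]$ be the sum of the weights of the histories on $[n]$ with cost $e$.

\begin{theorem}\label{count}
Let $n\ge1$ and $0\le e\le8$. The irreducible characters of $\UT_n(q)$ of degree $q^e$ are Kirillov functions, and
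\[ N_{n,e}(q)=M_{n,e}(q)+\begin{cases}v^5q^{n-5}\bigl(1+(n-9)q\bigr),&\text{if $e=8$ and $n\ge9$},\\0,&\text{otherwise}.\end{cases} \]
In particular, $N_{n,e}(q)\in\NN[v]$.
\end{theorem}

This contains Theorem \ref{kirillov}. We prove it in the next subsection.

\subsection{The exceptional move}

Given a partial history, let $D$ be the set of all pairs deleted in the course of it. We say that $(i,j)$ lies in \emph{row} $i$ and \emph{column} $j$. The following facts are immediate from the definition of $\prec^S$.

\begin{observation}\label{obs}
Let $r$ be a step of a partial history.
\begin{enumerate}
\item[(1)] Step $r$ deletes one pair from each row in $I_r$, and no other pairs. The columns of these pairs are the elements of $S_r$. Thus $|D|=\sum_r|I_r|$.
\item[(2)] Pairs in row $r$ can only be deleted before step $r$, so $R_r=\{j\in[r+1,n]:(r,j)\notin D\}$.
\item[(3)] If $s\in S_r$ and $r<i<s$, then $(r,i)\in D$ or $(i,s)\in D$.
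\end{enumerate}
\end{observation}

\begin{example}\label{ex}
Let $n\ge9$ and take $S_1=\{4\}$, $S_2=\{5\}$, $S_3=\{9\}$. These steps delete, respectively,
\[ (2,4),\ (3,4);\qquad(3,5);\qquad(6,9),\ (7,9),\ (8,9). \]
In the order $\prec_4$, the element $6$ is below $7$ but not below $9$, and $8$ is above $7$ but not above $9$. Hence $S_4=\{7,9\}$ is a move. It is not separated, since $5$ is below both of its elements. We have $I_4=\{5,6\}$, so $|I_1|+\dots+|I_4|=8$. The sets $F_1,\dots,F_4$ are empty by \eqref{antichain}.

For $0\le k\le n-9$, we may precede this sequence by $k$ empty moves and add $k$ to all of its entries. We call the result its \emph{$k$-th translate}.
\end{example}

\begin{lemma}\label{exception}
Let $(S_1,\dots,S_{m-1})$ be a partial history, and let $S_m$ be a move for $\prec_m$ which is not separated. If $|I_1|+\dots+|I_m|\le8$, then $(S_1,\dots,S_m)$ is a translate of Example \ref{ex}.
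\end{lemma}

\begin{proof}
Write $\prec$ for $\prec_m$. The hypothesis says that $|D|+|I_m|\le8$. Choose $s<t$ in $S_m$ and $j\in I_m$ below both. Then $(s,t)\in D$. Since $s$ and $t$ are incomparable under $\lhd$, there exist $a,b>m$ such that, under $\prec$,
\begin{itemize}
\item $a$ is below $s$ and incomparable with $t$, or above $t$ and incomparable with $s$;
\item $b$ is below $t$ and incomparable with $s$, or above $s$ and incomparable with $t$.
\end{itemize}
These four possibilities exclude each other, so $a\ne b$. Thus $D$ has at least three pairs in rows greater than $m$.

Call a step $r<m$ \emph{high} if $S_r$ contains some $c\succ j$. As $m\prec j\prec c$, Observation \ref{obs}(3) shows that $(r,m),(r,j)\in D$ for every high step $r$. From now on let $r$ be the step that deleted $(s,t)$, which is high, and let $r'<r$ be the step that deleted $(r,j)$. Then $(r',m)\in D$, again by Observation \ref{obs}(3). Also $r'$ is not high, since $j\in R_{r'}$. A second high step would give $D$ five pairs in rows less than $m$, and so $|D|+|I_m|\ge5+3+1$. Hence $r$ is the only high step.

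Suppose that $c\ne t$, and that $c\succeq s$ or $c\succ t$. We claim that $D$ has no pair in column $c$. As $c\succ j$, it is enough to show that $c\notin S_r$. Now $r\prec_rs\prec_rt$ and $t\in S_r$, while $s\preceq_rc$. Since $S_r$ is a separated antichain, it cannot contain $c$. This proves the claim, so $i\prec c$ whenever $m\le i<c$.

It follows that $a$ is not above $t$, so $a\prec s$ and $(a,t)\in D$. It also follows that $s<b<t$. Indeed, $b<s$ would give $b\prec s$, while $b>t$ would force $b\succ s$ and then $b\succ t$. So far we have found seven contributions to $|D|+|I_m|$:
\begin{equation}\label{seven}
(r',m),\ (r,m),\ (r,j),\ (a,t),\ (s,t)\in D;\qquad j\in I_m;\qquad a\in I_m\text{ or }(m,a)\in D.
\end{equation}
If $b\prec t$, then $(s,b)\in D$, and $(r,b)\in D$ by Observation \ref{obs}(3), which makes nine. So $b$ is incomparable with $t$, and $(b,t)$ is an eighth contribution. There can be no others.

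Let $r_0$ be the first step with a nonempty move. Then $r_0<r'$, since $(r',m)\in D$. The order $\prec_{r_0}$ is total, so $S_{r_0}=\{c\}$ for some $c$, and step $r_0$ deletes $(i,c)$ for all $r_0<i<c$. Every pair in $D$ has column at least $m$, so $(r',c)\in D$. Our list now shows that $c=m$ and that $r_0,r',r,m$ are consecutive. After translating, we may take them to be $1,2,3,4$.

Then $R_2=\{3,5,6,\dots,n\}$ is a chain under $\prec_2$, so $S_2=\{j\}$. We must have $j=5$, for otherwise step $2$ would delete $(5,j)$, which is not on the list. Next, $R_3=[6,n]$ is a chain under $\prec_3$, so $S_3=\{t\}$, and column $t$ of $D$ consists of the pairs $(i,t)$ with $6\le i<t$. Hence $(a,s,b,t)=(6,7,8,9)$. Finally, $9$ is the only element incomparable with $7$, so $S_4=\{7,9\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $S$ be a separated move for an order $\prec$. By the little group method and Proposition \ref{reduce}, the characters $\chi_{u,\psi}$ with $u$ of type $S$ correspond to $v^{|S|}q^{|F|}$ copies of $\Irr(U_{\prec^S})$. Passing from $\psi$ to $\chi_{u,\psi}$ multiplies the degree by $q^{|I|}$ and, by Lemma \ref{lift}, preserves Kirillov functions.

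Apply this repeatedly, starting from $\UT_n(q)$. Each irreducible character leads either to a history or to a first move which is not separated. A history of cost $e$ and weight $w$ ends at the trivial group, so it accounts for exactly $w$ characters, all Kirillov functions of degree $q^e$. By Lemma \ref{exception}, any other irreducible character of degree at most $q^8$ has degree $q^8$. It comes from a translate of Example \ref{ex} together with a linear character of the last stabilizer.

We identify this stabilizer in Example \ref{ex} itself. By Proposition \ref{reduce} we may assume that $u$ has support $\{7,9\}$, so that
\[ \fk k_u=\{X\in\fk k':X_{57}u_7+X_{59}u_9=0\},\qquad\text{where }\fk k'=\{X\in\fk k:X_{67}=0\}. \]
Here $\fk k'$ is the pattern algebra of an order on $[5,n]$ in which $\dn7=\dn9=\{5\}$ and $\up7\supseteq\up9$. So $1-(u_7/u_9)E_{79}$ normalizes $\fk k'$, and it conjugates $\fk k_u$ to $\{X\in\fk k':X_{59}=0\}$. This is the pattern algebra of the usual order on $[5,n]$ with $(6,7)$ and all pairs in column $9$ removed.

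The linear characters of a pattern group are those obtained using only empty moves. They are therefore Kirillov functions, and there are $\prod_jq^{|\min\up j|}$ of them. In our case $|\min\up5|=2$ and $|\min\up j|=1$ for $6\le j<n$, except that $\up8$ is empty if $n=9$. So there are $q^{n-4}$ linear characters if $n>9$, and $q^{n-5}$ if $n=9$.

The four moves of the example contribute a factor $v^5$, and each initial empty move contributes a factor $q$. The $k$-th translate thus accounts for $v^5q^{n-4}$ characters if $0\le k<n-9$, and for $v^5q^{n-5}$ if $k=n-9$. Summing over $k$ gives the extra term in the theorem.
\end{proof}

\subsection{Factorization into blocks}

It remains to study $M_{n,e}(q)$, and for this no bound on $e$ is needed. The \emph{arcs} of a history are the pairs $(r,s)$ with $s\in S_r$. Such an arc \emph{covers} $i$ if $r<i<s$. A \emph{block} of length $L\ge1$ is a history on $[L+1]$ in which each of $2,\dots,L$ is covered by an arc. For a block $B$, let $w(B)$ be its weight and let $z(B)$ be the number of steps $r\in[L]$ with $R_r=\varnothing$. The only block of length $1$ is the \emph{trivial} block $(\varnothing)$, which has cost $0$, weight $q$, and $z=0$.

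\begin{lemma}\label{factor}
Cutting at the uncovered points is a bijection from histories on $[n]$ to sequences of blocks with total length $n-1$. The cost of a history is the sum of the costs of its blocks. Its weight is a product to which the last block $B$ contributes $w(B)$, and every other block $B$ contributes $q^{z(B)}w(B)$.
\end{lemma}

\begin{proof}
Let $1<k<n$. The point $k$ is uncovered if and only if $S_r\subseteq[k]$ for all $r<k$. As long as the moves lie in $[k]$, the order $\prec_r$ consists of its restriction to $[r,k]$ with the chain $[k+1,n]$ placed on top. The presence of this chain does not affect $\lhd$ on $[r,k]$, the separated moves contained in $[k]$, or their sets $I_r$. Nor does it affect $F_r$, unless $R_r\cap[k]=\varnothing$, in which case $F_r$ is $\{k+1\}$ instead of $\varnothing$. Finally, $\prec_k$ is the usual order on $[k,n]$.

Thus a history in which $k$ is uncovered consists of an arbitrary history on $[k]$ followed by an arbitrary history on $[k,n]$. Its weight gains a factor $q$ for each empty $R_r$ in the first part. Take $k$ minimal and use induction on $n$.
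\end{proof}

\begin{lemma}\label{bounds}
Let $B$ be a nontrivial block with length $L$, cost $\gamma$, and weight $v^\alpha q^\beta$, and put $z=z(B)$. Then $\alpha\ge1$ and
\begin{enumerate}
\item[(1)] $L\le2\gamma$;
\item[(2)] $\alpha+\beta+z\le L+\gamma-1$;
\item[(3)] $\beta+z\ge L-\gamma$ and $\beta+1\ge L-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $|D|=\gamma$. Some arc covers $L$, so $\alpha\ge1$ and $D$ has a pair in column $L+1$. By Observation \ref{obs}(3), each of $2,\dots,L$ also occurs in a pair of $D$. This proves (1).

For (2), let $\kappa_m$ be the number of pairs of $D$ in column $m$. We claim that $|S_m|+|F_m|\le1+\kappa_m$. We may assume that $S_m\cup F_m$ is nonempty; let $a$ be the least integer in it. By \eqref{antichain}, for each other element $s$ of this set, the pair $(a,s)$ was deleted at some step $r<m$. Distinct $s$ give distinct $r$, by Observation \ref{obs}(1). Since $(m,s)\notin D$, Observation \ref{obs}(3) gives $(r,m)\in D$, and the claim follows. When $R_m=\varnothing$, the left side of the claim is zero, so we may add $1$ to it. Summing over $m\in[L]$ gives
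\[ \alpha+\beta+z\le L+\gamma-\kappa_{L+1}\le L+\gamma-1. \]

For (3), let $\epsilon_r\ge 0$ be the sum of $|I_m|-1$ over the steps $m\le r$ with $S_m\ne\varnothing$. There are $\gamma-\epsilon_L$ nonempty moves, and hence $L-\gamma+\epsilon_L$ empty ones. An empty move has $F_m=\min R_m$, which is nonempty unless $R_m=\varnothing$. Therefore
\[ \beta+z\ge L-\gamma+\epsilon_L, \]
and it remains only to show that $z\le\epsilon_L+1$. We prove by induction on $a$ that
\begin{equation}\label{short}
b-a\le\epsilon_{a-1}+1\qquad\text{for all }(a,b)\in D.
\end{equation}
Let $r<a$ be the first step with $b\in S_r$. Each $i\in[a,b-1]$ satisfies $i\prec_rb$, so either $i\in I_r$ or $(r,i)\in D$. In the second case, $i\le r+1+\epsilon_{r-1}$ by induction. In that case we also have $i\ne r+1$. For otherwise $a=i=r+1$, so $(a,b)$ must have been deleted at step $r$, which requires $(r,a)\notin D$. The second case thus occurs at most $\epsilon_{r-1}$ times, and
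\[ b-a\le|I_r|+\epsilon_{r-1}=\epsilon_r+1\le\epsilon_{a-1}+1. \]
This proves \eqref{short}. If $z>0$, let $a$ be the first step with $R_a=\varnothing$. Then $(a,L+1)\in D$, and so $z\le L+1-a\le\epsilon_L+1$.
\end{proof}

\subsection{The formula for $N_{n,e}(q)$}

For a nontrivial block $B$ with length $L$ and cost $\gamma$, define the normalized weights
\[ \omega(B)=q^{\gamma-L+z(B)}\,w(B)\qquad\text{and}\qquad\omega^*(B)=q^{\gamma-L+1}\,w(B). \]
By Lemma \ref{bounds}, both belong to $v\NN[v]$, and their degrees are at most $2\gamma-1$ and $2\gamma$, respectively. The lemma also shows that there are only finitely many blocks of each cost.

\begin{theorem}\label{shape}
For every $e\ge1$, the conclusion of Theorem \ref{main} holds with $M_{n,e}(q)$ in place of $N_{n,e}(q)$.
\end{theorem}

\begin{proof}
Put $x=n-2e-1\ge0$. Let $(B_1,\dots,B_\ell)$ be a sequence of nontrivial blocks with total cost $e$, and write its total length as $2e-\delta$. Then $\delta\ge0$ by Lemma \ref{bounds}(1). To obtain a history on $[n]$ we must insert $x+\delta$ trivial blocks. There are $\binom{x+\delta+\ell-1}{\ell}$ ways to do this so that the last block is trivial, and $\binom{x+\delta+\ell-1}{\ell-1}$ ways so that it is $B_\ell$. Lemma \ref{factor} now gives
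\begin{equation}\label{sum}
\frac{M_{n,e}(q)}{q^{n-e-2}}=\sum_{(B_1,\dots,B_\ell)}\left[P\binom{x+\delta+\ell-1}{\ell}+P^*\binom{x+\delta+\ell-1}{\ell-1}\right],
\end{equation}
where
\[ P=q\,\omega(B_1)\cdots\omega(B_\ell)\qquad\text{and}\qquad P^*=\omega(B_1)\cdots\omega(B_{\ell-1})\,\omega^*(B_\ell). \]
The index set of the sum is finite and independent of $n$. Both $P$ and $P^*$ lie in $\NN[v]$, and they involve only powers $v^i$ with $\ell\le i\le2e+1-\ell$. So the right side of \eqref{sum} has the form $\sum_{i=1}^{2e}g_{e,i}(x)v^i$, where each $g_{e,i}$ is a polynomial mapping $\NN$ to $\NN$.

Fix $i$ and put $d=\min(i,2e+1-i)$. Then $c_{e,i}=e+1-d$, so
\[ \frac{e!}{c_{e,i}!}=(d-1)!\binom{e}{d-1}. \]
We must show that multiplying $g_{e,i}$ by this integer gives a polynomial $f_{e,i}\in\NN[x]$. Only sequences with $\ell\le d$ contribute to $g_{e,i}$. Since $\delta\ge0$, the two binomial coefficients in \eqref{sum} lie in $\frac1{\ell!}\NN[x]$ and $\frac1{(\ell-1)!}\NN[x]$, respectively. The factor $(d-1)!$ therefore takes care of everything except the terms $P\binom{x+\delta+d-1}{d}$ with $\ell=d$.

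Such a term is unchanged by cyclic rotation of $(B_1,\dots,B_d)$. If the orbit of this sequence under rotation has size $d/h$, then the sequence consists of $h$ identical segments, so $h$ divides $e$ as well as $d$. The identity $(e+1)\binom{e}{d-1}=d\binom{e+1}{d}$ then shows that $h$ divides $\binom{e}{d-1}$. The orbit contributes to $f_{e,i}$ an element of $\NN[x]$ multiplied by
\[ (d-1)!\binom{e}{d-1}\cdot\frac dh\cdot\frac1{d!}=\frac1h\binom{e}{d-1}, \]
which is a positive integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $e\le7$, combine Theorems \ref{count} and \ref{shape}. For $e=8$ and $x=n-17$, the extra term in Theorem \ref{count} equals
\[ q^{n-10}\cdot v^5q^5\bigl(1+(x+8)q\bigr). \]
It adds an element of $\NN[x]$ to each of $g_{8,5},\dots,g_{8,11}$, and this preserves all of the required properties.
\end{proof}

\begin{remark}
Marberg observed that the leading coefficients in his tables of the $f_{e,i}$ are Narayana numbers. For $i\le e$ this is visible in \eqref{sum}. The coefficient of $x^iv^i$ comes from sequences of $i$ blocks with one arc each. There is one such block of each positive cost, and hence there are $\binom{e-1}{i-1}$ such sequences. So $f_{e,i}$ has degree $i$ and leading coefficient $\frac1i\binom{e-1}{i-1}\binom{e}{i-1}$.
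\end{remark}

\appendix
\section{The blocks of cost at most three}

Nothing in this appendix is used in the proofs. Table \ref{tbl} lists the nontrivial blocks of cost at most $3$. Each has $z=1$, so that $\omega^*=\omega$.

\begin{table}[ht]
\[
\begin{array}{|c|l|c|l|l|}\hline
\gamma&\text{arcs}&L&w&\omega\\\hline
1&(1,3)&2&v&v\\\hline
2&(1,4)&3&vq&vq\\
2&(1,3),\ (2,5)&4&v^2q^2&v^2q\\\hline
3&(1,5)&4&vq^2&vq^2\\
3&(1,4),\ (2,5)&4&v^2q&v^2q\\
3&(1,4),\ (3,6)&5&v^2q^3&v^2q^2\\
3&(1,3),\ (2,6)&5&v^2q^3&v^2q^2\\
3&(1,3),\ (2,5),\ (4,7)&6&v^3q^4&v^3q^2\\\hline
\end{array}
\]
\caption{The nontrivial blocks with $\gamma\le3$}\label{tbl}
\end{table}

Substituting these blocks into \eqref{sum} gives, with $x=n-2e-1$ in each case,
\begin{align*}
N_{n,1}(q)/q^{n-3}&=(x+1)v+xv^2,\\
N_{n,2}(q)/q^{n-4}&=(x+2)v+\tfrac12(x^2+9x+10)v^2+\tfrac12(x^2+7x+4)v^3+xv^4,\\
N_{n,3}(q)/q^{n-5}&=(x+3)v+(x^2+11x+21)v^2+\tfrac16(x^3+24x^2+149x+204)v^3\\
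&\qquad+\tfrac16(x^3+21x^2+110x+108)v^4+(x^2+6x+3)v^5+xv^6.
\end{align*}
These agree with the polynomials computed in \cite[Appendix B]{Marberg}.

\end{document}
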